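\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate,hyperref}
\usepackage[margin=3cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{obs}[theorem]{Observation}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\let\eps=\varepsilon

\begin{document}
\title{Minimum outdegree forcing directed cycles\\ of length divisible by $q$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A directed cycle of a prescribed length is forced only by a minimum outdegree linear in the number $n$ of vertices. In contrast, an argument of Alon and Linial from 1989 shows that minimum outdegree $q\ln n$ forces a directed cycle of length divisible by~$q$. The bound has to depend on both $q$ and $n$.

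We prove that the two contributions can be added rather than multiplied: minimum outdegree $(1+\eps)q+(\eps^{-1}\ln n)^{O(1)}$ suffices. This is asymptotically optimal, even for oriented graphs, whenever $q^3\le n\le \exp(q^{1/40})$. The same bound forces a zero-sum cycle under any labelling of the arcs by an abelian group of order $q$. We also show that, once the outdegree exceeds a polynomial in $q$ and $\ln n$, any other residue can be missing only because of a periodic subdigraph with almost the same minimum outdegree.
\end{abstract}

\section{Introduction}

A basic problem on directed graphs is to describe the cycle lengths that follow from a lower bound on the minimum outdegree $\delta^+$ alone. The Caccetta--H\"aggkvist conjecture~\cite{CH} concerns the shortest of these lengths. For one prescribed length, the problem was posed by Kelly, K\"uhn and Osthus~\cite{KKO} and solved by Grzesik and Volec~\cite{GV}, in both cases with the indegrees bounded from below as well. For long cycles, the assumption on the indegrees has recently been removed.

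\begin{theorem}[Grzesik, Jaworska, Kuc \cite{GJK}]\label{thm:GJK}
Suppose that $3\mid\ell$ and $\ell>20k^2$, where $k\ge3$ is minimal subject to $k\nmid\ell$. If $n$ is large, then $\delta^+\ge (n+k-1)/k$ forces a directed cycle of length $\ell$ in an oriented graph on $n$ vertices.
\end{theorem}

Blow-ups of directed cycles show that a linear outdegree is needed here. They show the same if we ask only for a length congruent to a given non-zero residue modulo~$q$. The residue $0$ behaves very differently. Thomassen~\cite{Th} proved that outdegree $\lfloor\log_2 n\rfloor+1$ forces an even directed cycle, while outdegree $\lfloor\frac12\log_2n\rfloor$ does not. For general $q$, the classical result is the following.

\begin{theorem}[Alon, Linial \cite{AL}]\label{thm:AL}
A digraph with minimum outdegree $\delta$ and maximum indegree $\Delta$ contains a directed cycle of length divisible by $q$, provided that $e(\Delta\delta+1)(1-1/q)^{\delta}<1$.
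\end{theorem}

The proof colors the vertices at random by the elements of $\mathbb Z_q$. If nothing is known about the indegrees, it shows that $\delta^+\ge q\ln n$ suffices. On the other hand, the complete digraph on $q-1$ vertices has outdegree $q-2$ and no such cycle. For comparison, in undirected graphs minimum degree $q+1$ is enough~\cite{GHLM}.

The problem is often studied in a more general form. The arcs are labelled by elements of a group of order $q$, and one looks for a \emph{zero-sum cycle}, that is, a directed cycle whose labels add up to $0$. The random coloring works in this setting too, and better bounds were obtained for special classes of digraphs. For complete digraphs, the question was raised by Alon and Krivelevich~\cite{AK}. M\'esz\'aros and Steiner~\cite{MS} proved a bound linear in $q$ for abelian groups, and Campbell, Gollin, Hendrey and Steiner~\cite{CGHS} proved that $q+1$ vertices suffice when $q$ is odd. Regular digraphs have recently been treated by Sivashankar~\cite{Si} by means of a determinant identity.

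In this paper, we obtain an asymptotically optimal bound with no assumption on the indegrees.

\begin{theorem}\label{thm:main}
Let $0<\eps\le1$, let $\Gamma$ be an abelian group of order $q$, and let $D$ be a digraph on $n$ vertices with
\[
\delta^+(D)\ge(1+\eps)q+\left(\frac{200\ln n}{\eps}\right)^{35}.
\]
Then every labelling of the arcs of $D$ by elements of $\Gamma$ has a zero-sum cycle. In particular, $D$ contains a directed cycle of length divisible by $q$.
\end{theorem}

Taking $\eps=q^{-1/400}$ and using the construction from Section~\ref{sec:constructions}, we get the following.

\begin{corollary}\label{cor:main}
Let $q\to\infty$ and $q^3\le n\le\exp(q^{1/40})$. The minimum outdegree forcing a directed cycle of length divisible by $q$ is $(1+o(1))q$, both among digraphs and among oriented graphs on $n$ vertices.
\end{corollary}

A term depending on $n$ cannot be avoided in Theorem~\ref{thm:main}, as the bound has to exceed $\lfloor\log_2n\rfloor$ for every non-trivial group. We did not optimize the exponent $35$, and for $q$ smaller than about $(\ln n)^{34}$ the bound $q\ln n$ remains the better one. We do not know whether $q+O(\ln n)$ suffices. Our cycles may be long, so the theorem has no consequences for the Caccetta--H\"aggkvist conjecture.

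The proof of Theorem~\ref{thm:GJK} begins by finding, in a dense graph without the required cycle, a subgraph of almost the same minimum outdegree that is homomorphic to a directed cycle. For residues modulo $q$, our method gives such a statement in very sparse digraphs. The \emph{weight} of a cycle is the sum of its labels.

\begin{theorem}\label{thm:residues}
Let $0<\eps\le1$ and let $D$ be a digraph on $n$ vertices whose arcs are labelled by an abelian group $\Gamma$ of order $q$. If $\delta^+(D)\ge q^3+(200\eps^{-1}\ln n)^{35}$, then $D$ has a subdigraph $D'$ with $\delta^+(D')\ge(1-\eps)\delta^+(D)$ whose set of cycle weights is a subgroup of~$\Gamma$.
\end{theorem}

Thus such a digraph has a cycle of length $a$ modulo $q$, unless for some $p$ dividing $q$ but not $a$ it has a subdigraph of minimum outdegree at least $(1-\eps)\delta^+(D)$ in which all cycle lengths are multiples of $p$.

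Let us describe the proof and the ideas it borrows. As in~\cite{AK,MS}, we build a cycle with a sequence of optional detours and follow the growth of the set of available weights. Two difficulties arise that are absent in complete digraphs.

First, a large outdegree gives no connectivity, so it is not clear how to end a detour or close the cycle. For this purpose we reserve a small number of sparse sets, called hubs. One step here, intersecting two sets that each contain more than half of the vertices, is modelled on~\cite[Claim~4.3]{GJK}.

Second, a detour that adds $t$ new weights may use, on average, only about $t$ outneighbors of each vertex. We obtain such detours by combining the coloring of Alon and Linial with Menger's theorem. This alone would lose a factor of $2$. We recover it by choosing the start of the detour according to an optimal strategy in a skew-symmetric game, a device used for tournaments by Fisher~\cite{Fi}.

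Section~\ref{sec:prelims} fixes the notation and collects the tools, and Section~\ref{sec:constructions} gives the lower bounds. Theorem~\ref{thm:main} is proved in Section~\ref{sec:main} and Theorem~\ref{thm:residues} in Section~\ref{sec:residues}.

\section{Notation and Preliminaries}\label{sec:prelims}

\subsection{Notation}

Digraphs are finite and non-empty, and have no loops or parallel arcs. Two opposite arcs are allowed and form a cycle of length $2$. A digraph with no such pair is an \emph{oriented graph}. We write $N^+(v)$ for the set of outneighbors of $v$ and $D[U]$ for the subdigraph induced by $U$. A \emph{sink component} is a strong component that no arc leaves.

Paths and cycles are directed and do not repeat vertices. A path may consist of one vertex, and we identify a path with its vertex set when convenient. For a set $X$ of vertices, an \emph{$X$-path} is a path all of whose vertices, except possibly the first one, lie in $X$.

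A \emph{$\Gamma$-labelling} is a map $w$ from the arcs to an abelian group $\Gamma$, and $w(P)$ denotes the sum of the labels along a path or cycle $P$. A labelling $w'$ is \emph{equivalent} to $w$ if
\[
w'(uv)=w(uv)+f(v)-f(u)
\]
for some map $f$ from the vertices to $\Gamma$. Equivalent labellings give the same weight to every cycle.

\subsection{Sumsets}

The \emph{stabilizer} of a subset $X$ of an abelian group is the subgroup $\{g:X+g=X\}$. We use Kneser's theorem for three summands.

\begin{theorem}[Kneser \cite{Kn}, see also {\cite[Chapter~4]{Na}}]\label{thm:kneser}
Let $A_1,A_2,A_3$ be non-empty subsets of a finite abelian group and let $J$ be the stabilizer of $A_1+A_2+A_3$. Then
\[
|A_1+A_2+A_3|\ge|A_1+J|+|A_2+J|+|A_3+J|-2|J|.
\]
\end{theorem}

Given a subset $S$ of a finite abelian group $H$, put
\[
\|g\|=|(S+g)\setminus S|\qquad\text{and}\qquad B(x)=\{g\in H:\|g\|<x\}.
\]
This function goes back to Erd\H{o}s and Heilbronn~\cite{EH}. It satisfies $\|0\|=0$, $\|-g\|=\|g\|$ and $\|g+h\|\le\|g\|+\|h\|$. If $S$ is a long interval in a cyclic group, then $B(t)$ has about $2t$ elements. The next lemma, in the spirit of Pollard's theorem~\cite{Po}, says that this is the worst case when $H$ is generated by elements with small $\|g\|$.

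\begin{lemma}\label{lem:ball}
Let $s=|S|$ satisfy $1\le s\le|H|/2$. Let $t,t'>0$ and suppose that $\tau:=t+t'<s/2$. If $B(t')$ generates $H$, then
\[
|B(t)|\le\frac{2\tau}{1-2\tau/s}.
\]
\end{lemma}

\begin{proof}
Write $A=B(t)$ and $A'=B(t')$. Let $X\subseteq H$ be non-empty and suppose that $X+A+A'\neq H$. The stabilizer $J$ of this sum is a proper subgroup. Since $A'$ contains $0$ and generates $H$, we have $|A'+J|\ge2|J|$. Theorem~\ref{thm:kneser} therefore gives $|X+A+A'|\ge|X|+|A|$.

By induction, the $j$-fold sum of $A+A'$ has at least $\min(|H|,j|A|)$ elements, and it is contained in $B(j\tau)$. Hence, with $\beta=|A|/\tau$, for every $x\ge\tau$ we have
\[
|B(x)|\ge\min\bigl(2s,\beta(x-\tau)\bigr).
\]
It follows that
\[
s^2=\sum_{g\in H}|S\cap(S+g)|=\sum_{g\in H}(s-\|g\|)=\int_0^s|B(x)|\,dx\ge2s(s-\tau)-\frac{2s^2}{\beta}.
\]
This rearranges to $\beta\le 2s/(s-2\tau)$.
\end{proof}

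\subsection{Three standard tools}

If $X$ is a binomial random variable, then the Chernoff bounds~\cite[Chapter~4]{MU} give
\begin{align}
\Pr[X\ge\lambda]&\le2^{-\lambda}&&\text{for }\lambda\ge6\,\mathbb EX,\label{eq:upper}\\
\Pr[X\le(1-\eta)\mathbb EX]&\le e^{-\eta^2\mathbb EX/2}&&\text{for }0<\eta<1.\label{eq:lower}
\end{align}

We use Menger's theorem in the following form. Let $v$ be a vertex and $T$ a set of vertices not containing $v$. Suppose that a path from $v$ to $T$ survives the deletion of any set of fewer than $k$ vertices other than $v$. Then there are $k$ paths from $v$ to $T$, any two of which share only $v$.

Finally, by the minimax theorem, for every real skew-symmetric matrix $L$ there is a probability vector $p$ such that $\sum_vp(v)L(v,u)\le0$ for every $u$.

\section{Constructions}\label{sec:constructions}

We first show that the leading term in Theorem~\ref{thm:main} cannot be improved, even for oriented graphs with all labels equal to $1\in\mathbb Z_q$. Let $q\ge3$. Take vertices $v_1,\dots,v_{q-1}$ and, for each $i$, new disjoint sets $U_i^1,\dots,U_i^q$ of size $q-2$. Add all arcs from $v_i$ to $U_i^1$, from $U_i^j$ to $U_i^{j+1}$ for $j<q$, and from $U_i^q$ to the vertices $v_{i'}$ with $i'\ne i$.

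This oriented graph has $(q-1)^3$ vertices, each of outdegree $q-2$. Every cycle passes through $j$ of the vertices $v_i$ for some $2\le j\le q-1$. Its length is then $j(q+1)$, which is not divisible by $q$. Adding vertices of indegree $0$ and outdegree $q-2$ gives an example of any larger order. This proves the lower bound in Corollary~\ref{cor:main}.

The dependence on $n$ is necessary for every even $q$ by Thomassen's examples~\cite{Th}. With labels there is a simpler construction of the same kind. Fix a non-zero $\gamma\in\Gamma$. Let $D_0$ be a single vertex, called its root. To build $D_{j+1}$, take two copies of $D_j$. Add arcs labelled $0$ from all vertices of the first copy to the root of the second, and arcs labelled $\gamma$ from all vertices of the second copy to the root of the first. The root of the first copy becomes the root of $D_{j+1}$.

Each copy can be entered only through its root. By induction, every path starting at the root has weight $0$, and so every cycle has weight $\gamma$. The digraph $D_j$ has $2^j$ vertices, all of outdegree $j$.

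\section{Proof of Theorem~\ref{thm:main}}\label{sec:main}

Until the final deduction of the theorem, we fix integers $n$, $K$ and $d$ with
\begin{equation}\label{eq:setting}
n\ge3,\qquad K\ge100\ln n,\qquad d\ge K^{35},
\end{equation}
and a digraph $D$ on at most $n$ vertices in which every outdegree equals $d$. We also fix a $\Gamma$-labelling $w$ of $D$, where $|\Gamma|=q$. Note that $K\ge100$, $\log_2n\le K/50$ and $d<n$.

In Subsection~\ref{ss:hubs} we find the hubs, and in Subsection~\ref{ss:framework} we use them to join detours. Subsection~\ref{ss:paths} supplies the detours, and Subsection~\ref{ss:conclusion} compares their gain with their cost.

\subsection{Light sets and hubs}\label{ss:hubs}

\begin{defn}
A set $X\subseteq V(D)$ is \emph{$\lambda$-light} if every vertex of $D$ has at most $\lambda$ outneighbors in $X$. If $F$ is an induced subdigraph of $D$, then a set $U\subseteq V(F)$ is \emph{$a$-closed in $F$} if every vertex of $U$ has at most $a$ outneighbors in $V(F)\setminus U$.
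\end{defn}

A light set may be large, but deleting it affects the outdegrees only slightly. The first lemma shows that one can leave a set along a light path, unless one starts in a closed part of it.

\begin{lemma}\label{lem:escape}
Let $F$ be an induced subdigraph of $D$, let $0<a\le d$, and let $U_1,\dots,U_c\subseteq V(F)$ be pairwise disjoint. There is a $(Kd/a)$-light set $X\subseteq V(F)$ such that, for every $j$, each $v\in U_j$ either lies in a subset of $U_j$ that is $a$-closed in $F$, or starts an $X$-path ending outside $U_j$.
\end{lemma}

\begin{proof}
From each $U_j$ remove, one at a time, vertices having more than $a$ outneighbors in $F$ outside the current set. What remains is $a$-closed in $F$, and possibly empty. For a removed vertex $v$, let $M(v)$ be the set of those outneighbors at the moment of its removal.

We claim that some $(Kd/a)$-light set $X\subseteq V(F)$ meets every $M(v)$. If $a\le2\ln n$, take $X=V(F)$. Otherwise, put each vertex of $F$ in $X$ independently with probability $2\ln n/a$. Some $M(v)$ is missed with probability at most $n\cdot n^{-2}\le1/3$. By~\eqref{eq:upper}, the set $X$ fails to be $(Kd/a)$-light with probability at most $n2^{-K}<1/3$. This proves the claim.

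Now start at a removed vertex of $U_j$, and keep moving from the current vertex $v$ to a vertex of $M(v)\cap X$. Each move either leaves $U_j$ or leads to a vertex removed earlier. Hence we obtain an $X$-path ending outside $U_j$.
\end{proof}

\begin{corollary}\label{cor:access}
Let $F$ be an induced subdigraph of $D$, let $x\in V(F)$ and $0<a\le d$. There is a set $R$ containing $x$ and $a$-closed in $F$ such that $F$ contains a $(Kd/a+1)$-light path from $x$ to each vertex of $R$.
\end{corollary}

\begin{proof}
Apply Lemma~\ref{lem:escape} to the set $U_1$ of all ends of $(Kd/a+1)$-light paths in $F$ starting at $x$. Every $X$-path starting at $x$ is such a path, so it ends in $U_1$. Thus the first alternative of the lemma holds for $x$.
\end{proof}

We next find many vertices that can all reach one vertex through the same light set.

\begin{lemma}\label{lem:hub}
Let $F$ be an induced subdigraph of $D$ with $\delta^+(F)\ge a>0$. There are a $(K^2d/a)$-light set $Y\subseteq V(F)$, a vertex $r\in Y$, and a non-empty set $G$, $a$-closed in $F$, such that every vertex of $G$ has a $Y$-path to $r$.
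\end{lemma}

\begin{proof}
The random choice in the proof of Lemma~\ref{lem:escape} gives a $(Kd/a)$-light set $Y\subseteq V(F)$ containing an outneighbor of every vertex of $F$. We enlarge $Y$ in rounds.

Let $C_1,\dots,C_c$ be the sink components of $F[Y]$. Every vertex of $F$ has a $Y$-path to at least one of them. Let $U_j$ consist of the vertices for which $C_j$ is the only such component. These sets are disjoint, and $C_j\subseteq U_j$. If some $U_j$ contains a non-empty set that is $a$-closed in $F$, we are done with any $r\in C_j$.

Otherwise, take the set $X$ from Lemma~\ref{lem:escape}. From each $C_j$ there is an $X$-path ending outside $U_j$, and from its end there is a $Y$-path to a different $C_{j'}$. Every sink component of $F[X\cup Y]$ contains some $C_j$, and therefore at least two of them. So replacing $Y$ by $X\cup Y$ at least halves the number of sink components.

The process stops after at most $\log_2n$ rounds. The final set $Y$ is a union of at most $1+\log_2n\le K$ sets, each of them $(Kd/a)$-light.
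\end{proof}

Set $m=K^{13}$. The sets $Y_i$ in the next lemma are the \emph{hubs}.

\begin{lemma}\label{lem:hubs}
There are pairwise disjoint sets $G,Y_0,\dots,Y_{m-1}\subseteq V(D)$ and vertices $s_i\in Y_i$ such that
\begin{enumerate}[(i)]
\item every vertex of $G\cup\{s_0,\dots,s_{m-1}\}$ has at least $d-d/K$ outneighbors in $G$;
\item for each $i$, every vertex of $G$ has a $Y_i$-path to $s_i$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $b=d/K^2$. Start with $D$. As long as the current digraph has a non-empty $b$-closed set containing at most half of its vertices, pass to the subdigraph induced by this set. After at most $\log_2n$ steps we reach an induced subdigraph $F$ with $\delta^+(F)\ge d-d/(50K)$ in which
\begin{equation}\label{eq:intersect}
\text{any two non-empty $b$-closed sets intersect.}
\end{equation}

We will delete from $F$ sets $Y_0',\dots,Y_{m-1}'$ and paths $T_0,\dots,T_{m-1}$, each of them $K^{18}$-light. Their union is $(d/K^3)$-light, since $2mK^{18}\le d/K^3$. In particular, every vertex of $F$ keeps more than $d/2$ outneighbors in $F$ throughout.

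For $i=0,\dots,m-1$, apply Lemma~\ref{lem:hub} with $a=d/K^{16}$ to $F-(Y_0'\cup\dots\cup Y_{i-1}')$, obtaining $Y_i'$, $r_i$ and $G_i$. Every intersection of some of the sets $G_i$ is $b$-closed in $F$, because $ma+d/K^3\le b$. Using~\eqref{eq:intersect} repeatedly, we see that $G':=G_0\cap\dots\cap G_{m-1}$ is non-empty.

Next, for $i=0,\dots,m-1$, let $F_i$ be obtained from $F$ by deleting all the sets $Y_j'$ and the paths $T_0,\dots,T_{i-1}$. Choose an outneighbor $x_i$ of $r_i$ in $F_i$ and apply Corollary~\ref{cor:access} to it with $a=d/K^3$. The resulting set is $b$-closed in $F$, so it meets $G'$ by~\eqref{eq:intersect}. Hence $F_i$ contains a $(K^4+1)$-light path $T_i$ from $x_i$ to a vertex $s_i\in G'$.

Put $Y_i=Y_i'\cup T_i$ and $G=G'\setminus(Y_0\cup\dots\cup Y_{m-1})$. Then (ii) holds. Every vertex of $G'$ has at least $\delta^+(F)-b-d/K^3\ge d-d/K$ outneighbors in $G$, which gives~(i).
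\end{proof}

\subsection{Framework for building cycles}\label{ss:framework}

Fix the sets and vertices from Lemma~\ref{lem:hubs}, and let $Z=G\cup\{s_0,\dots,s_{m-1}\}$. Our cycles visit $s_0,s_1,s_2,\dots$ in this order and return through $Y_0$. We keep track of the unused vertices and of the available weights.

\begin{defn}
Let $0\le i<m$. A \emph{state of order $i$} is a pair $(W,\Sigma)$ with $W\subseteq G$ and $\emptyset\ne\Sigma\subseteq\Gamma$ such that every element of $\Sigma$ is the weight of a path from $s_0$ to $s_i$ contained in
\[
\{s_0\}\cup Y_1\cup\dots\cup Y_i\cup(G\setminus W).
\]
\end{defn}

For example, $(G,\{0\})$ is a state of order $0$.

\begin{obs}\label{obs:close}
If $(W,\Sigma)$ is a state of order $i$ and $s_i$ has an outneighbor in $W$, then the set of cycle weights of $D$ contains a translate of $\Sigma$.
\end{obs}

\begin{proof}
Append to each path of the state the same arc from $s_i$ to $W$, followed by the same $Y_0$-path to $s_0$.
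\end{proof}

The next lemma provides a digraph $F$ whose paths can serve as detours.

\begin{lemma}\label{lem:extend}
Let $(W,\Sigma)$ be a state of order $i\le m-2$, and suppose that every vertex of $Z$ has at least $\delta_0\ge 2d/K$ outneighbors in $W$. There are a subdigraph $F$ of $D[W]$ with $\delta^+(F)\ge\delta_0-2d/K^2$, a labelling $w'$ of $F$ equivalent to $w$, and for each $v\in V(F)$ a $2K^3$-light set $Q_v$ containing $v$, with the following properties.
\begin{enumerate}[(i)]
\item If $vu$ is an arc of $F$, then $u\notin Q_v$.
\item If $P$ is a path in $F$ starting at $v$ and $P\cap Q_v=\{v\}$, then for some $c\in\Gamma$ the pair
\[
\bigl(W\setminus(Q_v\cup P),\ c+\Sigma+\{0,w'(P)\}\bigr)
\]
is a state of order $i+1$.
\end{enumerate}
\end{lemma}

\begin{proof}
Choose an outneighbor $x\in W$ of $s_i$ and apply Corollary~\ref{cor:access} to $D[W]$ with $a=d/K^2$. We get a set $R$ and, for each $v\in R$, a $2K^3$-light path $Q_v$ from $x$ to $v$ in $D[W]$. Let $F$ be $D[R]$ without the arcs $vu$ for which $u\in Q_v$. Then (i) holds, and
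\[
\delta^+(F)\ge\delta_0-d/K^2-2K^3\ge\delta_0-2d/K^2.
\]

For each $v\in R$ fix a $Y_{i+1}$-path from $v$ to $s_{i+1}$, and let $f(v)$ be its weight. Define $w'(uv)=w(uv)+f(v)-f(u)$.

Let $P$ be as in (ii), with last vertex $u$. Extend any path of the state by the arc $s_ix$ and by $Q_v$. From $v$ we may go to $s_{i+1}$ directly along the fixed path, which adds the weight $f(v)$. Alternatively, we may follow $P$ and then the fixed path from $u$, which adds $w(P)+f(u)=f(v)+w'(P)$. Neither choice repeats a vertex. Thus (ii) holds with $c=w(s_ix)+w(Q_v)+f(v)$.
\end{proof}

\subsection{Random detours}\label{ss:paths}

The following lemma is the heart of the proof. It finds a path whose weight avoids a given symmetric set $A$, at an expected cost of about $|A|/2$ out of any $\delta$ vertices.

\begin{lemma}\label{lem:path}
Let $F$ be a subdigraph of $D$ with $\delta^+(F)\ge\delta\ge d/K$, and let $w'$ be a $\Gamma$-labelling of $F$ with no zero-sum cycle. For each $v\in V(F)$ let $Q_v$ be a $2K^3$-light set containing~$v$. Let $A\subseteq\Gamma$ satisfy $0\in A=-A$ and $|A+A|\le d/K^{10}$.

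Then there is a random path $P$ in $F$, with a random first vertex $v$, such that
\begin{enumerate}[(i)]
\item in every outcome, $w'(P)\notin A$, $P\cap Q_v=\{v\}$, and $P\setminus\{v\}$ is $(d/K^4)$-light;
\item for every vertex $u$,
\[
\Pr\bigl[u\in P\setminus\{v\}\bigr]\le\frac{|A|/2+1}{(1-4/K)\delta}.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\rho=K^4/\delta$. We use the elements of $A+A$, and one more symbol $*$, as colors. Independently, each vertex of $F$ receives any given color with probability $\rho$, and otherwise stays uncolored. This is possible, since the probability of being colored is
\[
\rho(|A+A|+1)\le\frac{K^5}{d}\cdot\frac{2d}{K^{10}}=\frac2{K^5}.
\]

Let $y\in V(F)$ and $g\in A$. Call an outneighbor $u$ of $y$ in $F$ \emph{suitable for $(y,g)$} if
\begin{itemize}
\item $g+w'(yu)\in A$ and $u$ has color $g+w'(yu)$, or
\item $g+w'(yu)\notin A$ and $u$ has color $*$.
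\end{itemize}
Each outneighbor is suitable with probability exactly $\rho$. Call the coloring \emph{typical} if every pair $(y,g)$ has at least $K^4-K^3$ suitable outneighbors, and the set of colored vertices is $(d/K^4)$-light. There are at most $n^2$ pairs $(y,g)$. By~\eqref{eq:upper} and~\eqref{eq:lower}, the coloring fails to be typical with probability at most
\[
n^2e^{-K^2/2}+n2^{-d/K^4}\le1/K.
\]

\begin{claim}\label{clm:fan}
Let $k=K^4-3K^3$. For every typical coloring and every $v\in V(F)$, there are $k$ paths in $F$ starting at $v$, meeting each other and $Q_v$ only in $v$, such that on each of them
\begin{itemize}
\item the color of every internal vertex $y$ lies in $A$ and equals the weight of the subpath from $v$ to $y$;
\item the last vertex has color $*$, and the weight of the whole path is not in $A$.
\end{itemize}
\end{claim}

\begin{proof}
Regard $v$ as having color $0$. Form an auxiliary digraph on $v$ and the vertices outside $Q_v$ with colors in $A\cup\{*\}$. In it, a vertex $y$ of color $g\in A$ sends arcs to its outneighbors outside $Q_v$ that are suitable for $(y,g)$. There are at least $k$ of them, since $Q_v$ is $2K^3$-light. Vertices of color $*$ send no arcs.

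On a cycle of this digraph every label would be the difference of the colors of its ends, so the cycle would be zero-sum. Hence the digraph is acyclic. If we delete fewer than $k$ vertices other than $v$, every remaining vertex with a color in $A$ keeps an outneighbor. A maximal path from $v$ therefore ends at a vertex of color $*$. The claim follows from Menger's theorem.
\end{proof}

For distinct $v,u\in V(F)$ and $g\in A$, let $E(v,u,g)$ be the event that $F$ has a path from $v$ to $u$ of weight $g$ whose internal vertices satisfy the first condition of Claim~\ref{clm:fan}. This event does not depend on the colors of $u$ and $v$. Define
\[
M(v,u)=\sum_{g\in A}\Pr[E(v,u,g)]\qquad\text{and}\qquad M(v,v)=0.
\]

\begin{claim}\label{clm:skew}
For all $u$ and $v$ we have $M(v,u)+M(u,v)\le|A|$.
\end{claim}

\begin{proof}
Fix $u\ne v$ and $g\in A$. Let $E'$ be the event obtained from $E(u,v,-g)$ by letting the color $g+a$ play the role of $a$, for each $a\in A$. As $g+A\subseteq A+A$, the events $E'$ and $E(u,v,-g)$ have the same probability.

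Suppose that both $E(v,u,g)$ and $E'$ occur, and recolor $v$ by $0$ and $u$ by $g$. On both paths, the label of each arc is the color of its head minus the color of its tail. The paths form a closed walk, and any cycle contained in it is zero-sum, a contradiction.

Thus $\Pr[E(v,u,g)]+\Pr[E(u,v,-g)]\le1$. Since $A=-A$, it remains to sum over $g\in A$.
\end{proof}

Apply the minimax theorem to the skew-symmetric matrix $M-M^{\mathsf T}$. Together with Claim~\ref{clm:skew}, it gives a probability vector $p$ on $V(F)$ such that, for every $u$,
\begin{equation}\label{eq:game}
\sum_vp(v)M(v,u)\le\frac12\sum_vp(v)\bigl(M(v,u)+M(u,v)\bigr)\le\frac{|A|}2.
\end{equation}

Choose $v$ according to $p$ and, independently, a coloring conditioned on being typical. Let $P$ be one of the $k$ paths from Claim~\ref{clm:fan}, chosen uniformly. Then (i) holds.

For a fixed $v$, a vertex $u\ne v$ lies on at most one of the $k$ paths. If it does, then either $u$ has color $*$, or $u$ has a color $g\in A$ and $E(v,u,g)$ occurs. Before conditioning, this has probability $\rho(1+M(v,u))$. Hence, by~\eqref{eq:game},
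\[
\Pr\bigl[u\in P\setminus\{v\}\bigr]\le\frac{\rho\,(1+|A|/2)}{k\,(1-1/K)}\le\frac{|A|/2+1}{(1-4/K)\delta}.\qedhere
\]
\end{proof}

Lemma~\ref{lem:path} controls the cost for each vertex only in expectation. To control all vertices at once, we use a smoothed minimum, as in the method of multiplicative weights. For $W\subseteq G$ let
\[
\mu(W)=\Bigl(\sum_{z\in Z}|N^+(z)\cap W|^{-K^2}\Bigr)^{-1/K^2},
\]
with $\mu(W)=0$ if one of the sets $N^+(z)\cap W$ is empty. Every vertex of $Z$ has at least $\mu(W)$ outneighbors in $W$. Moreover, by Lemma~\ref{lem:hubs},
\begin{equation}\label{eq:mu0}
\mu(G)\ge n^{-1/K^2}(d-d/K)\ge d-2d/K.
\end{equation}

\begin{obs}\label{obs:mu}
Let $W\subseteq G$.
\begin{enumerate}[(i)]
\item If $X$ is $\lambda$-light, then $\mu(W\setminus X)\ge\mu(W)-\lambda$.
\item Suppose that $\mu(W)\ge d/K$. Let $X$ be a random set that is always $(d/K^4)$-light and contains each vertex with probability at most $\theta$. Then, for some outcome,
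\[
\mu(W\setminus X)\ge\bigl(1-(1+2/K)\theta\bigr)\mu(W).
\]
\end{enumerate}
\end{obs}

\begin{proof}
In (i) we may assume that $\lambda<\mu(W)$. Deleting $X$ multiplies each $|N^+(z)\cap W|$ by at least $1-\lambda/\mu(W)$, and so the same holds for $\mu(W)$.

In (ii), let $x_z$ be the fraction of $N^+(z)\cap W$ that lies in $X$. Then $x_z\le K^{-3}$ and $\mathbb Ex_z\le\theta$. By Bernoulli's inequality,
\[
(1-x_z)^{-K^2}\le\frac1{1-K^2x_z}\le1+(1+2/K)K^2x_z.
\]
Therefore the expectation of $\mu(W\setminus X)^{-K^2}$ is at most $\mu(W)^{-K^2}e^{(1+2/K)K^2\theta}$. Some outcome thus satisfies $\mu(W\setminus X)\ge\mu(W)e^{-(1+2/K)\theta}$, which implies the bound.
\end{proof}

\subsection{Conclusion}\label{ss:conclusion}

We now show that, in the absence of zero-sum cycles, one can pass to a proper subgroup while losing about one unit of outdegree for each discarded group element.

\begin{prop}\label{prop:reduce}
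Suppose that $D$ has no zero-sum cycle. Then there are a proper subgroup $H$ of $\Gamma$ and a subdigraph $F$ of $D$ that has an $H$-labelling with no zero-sum cycle and satisfies
\[
\delta^+(F)\ge d-(q-|H|)-20d/K.
\]
\end{prop}

\begin{proof}
Since $D$ has a cycle, $q\ge2$. If $q>d-19d/K$, take $H=\{0\}$ and let $F$ be a single vertex. So assume that $q\le d-19d/K$, and suppose that the conclusion fails.

Call a state $(W,\Sigma)$ of order $i$ \emph{good} if
\[
\mu(W)\ge d-2d/K-(1+14/K)|\Sigma|-3K^3i.
\]
By~\eqref{eq:mu0}, the state $(G,\{0\})$ of order $0$ is good. As $|\Sigma|\le q\le d-19d/K$ and $3K^3m\le d/K$, every good state satisfies
\begin{equation}\label{eq:good}
\mu(W)\ge d-|\Sigma|-17d/K\ge2d/K.
\end{equation}
By Observation~\ref{obs:close}, it also satisfies $\Sigma\ne\Gamma$.

\begin{claim}\label{clm:step}
Let $(W,\Sigma)$ be a good state of order $i\le m-2$, and let $\sigma=\min(|\Sigma|,q-|\Sigma|)$. There is a good state $(W',\Sigma')$ of order $i+1$ with
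\[
|\Sigma'|\ge|\Sigma|+\min\bigl(\sigma/K^3,\ d/K^{12}\bigr).
\]
\end{claim}

\begin{proof}
Write $\mu=\mu(W)$. Apply Lemma~\ref{lem:extend} with $\delta_0=\mu$ to get $F$, $w'$ and the sets $Q_v$. By~\eqref{eq:good},
\begin{equation}\label{eq:degF}
\delta^+(F)\ge\mu-2d/K^2\ge(1-1/K)\mu\ge d/K.
\end{equation}
Let $H$ be the subgroup generated by the $w'$-labels of the arcs of $F$. Then $w'$ is an $H$-labelling of $F$ with no zero-sum cycle.

We first find a coset $C$ of $H$ such that
\[
s:=\min(|C\cap\Sigma|,|C\setminus\Sigma|)\ge\sigma/K.
\]
If $H=\Gamma$, take $C=\Gamma$. Otherwise we have $|H|>q-|\Sigma|+d/K$, for if not, then~\eqref{eq:good} and~\eqref{eq:degF} give
\[
\delta^+(F)\ge d-|\Sigma|-18d/K\ge d-(q-|H|)-19d/K,
\]
and the conclusion of the proposition holds. Hence $H$ has fewer than $K$ cosets, and each of them contains more than $d/K\ge\sigma/K$ elements of $\Sigma$. One of them contains at least $(q-|\Sigma|)/K$ elements outside $\Sigma$, as required.

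Let $S\subseteq H$ be a translate of the smaller of the sets $C\cap\Sigma$ and $C\setminus\Sigma$. Then $1\le|S|=s\le|H|/2$. Define $\|\cdot\|$ and $B(\cdot)$ on $H$ by means of $S$, as in Section~\ref{sec:prelims}. Replacing $S$ by its complement in $H$ does not change $\|g\|$. Counting only inside $C$, we thus get
\begin{equation}\label{eq:gain}
|\Sigma+\{0,g\}|\ge|\Sigma|+\|g\|\qquad\text{for all }g\in H.
\end{equation}
Put $t=\min(s/K,\,d/K^{11})$. It is enough to find a good state of order $i+1$ with $|\Sigma'|\ge|\Sigma|+t/K$.

\smallskip
\noindent\textbf{Case 1: some arc $vu$ of $F$ has $\|w'(vu)\|\ge t/K$.}
By Lemma~\ref{lem:extend}(i), we may use this arc as the path $P$ in Lemma~\ref{lem:extend}(ii). By~\eqref{eq:gain}, the size of $\Sigma$ grows by at least $t/K$. The deleted set $Q_v\cup\{u\}$ is $3K^3$-light, so the new state is good by Observation~\ref{obs:mu}(i).

\smallskip
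\noindent\textbf{Case 2: there is no such arc.}
Then $B(t/K)$ generates $H$. Let $A=B(t)$, so that $0\in A=-A$ and $A+A\subseteq B(2t)$. Since $t\le s/K$, Lemma~\ref{lem:ball} with $t'=t/K$ gives
\[
|A|\le\frac{2t(1+1/K)}{1-3/K}\le2(1+5/K)t\qquad\text{and}\qquad|A+A|\le|B(2t)|\le5t\le\frac d{K^{10}}.
\]
By~\eqref{eq:degF}, we may apply Lemma~\ref{lem:path} with $\delta=(1-1/K)\mu$. We obtain a random path $P$ with first vertex $v$, such that $P\setminus\{v\}$ contains each vertex with probability at most
\[
\theta=\frac{(1+5/K)t+1}{(1-5/K)\mu}.
\]
By Observation~\ref{obs:mu}(ii), there is an outcome for which deleting $P\setminus\{v\}$ decreases $\mu$ by at most
\[
(1+2/K)\theta\mu\le(1+14/K)t+2.
\]
Deleting $Q_v$ decreases it by at most a further $2K^3$.

Use this path in Lemma~\ref{lem:extend}(ii). Since $w'(P)\in H\setminus A$, the size of $\Sigma$ grows by at least $t$, by~\eqref{eq:gain}. Hence the new state is good.
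\end{proof}

Starting from $(G,\{0\})$, apply Claim~\ref{clm:step} $m-1$ times. As $q\le d$, at most $K^{12}$ of these steps increase $|\Sigma|$ by $d/K^{12}$ or more. Each of the other steps multiplies the ratio $|\Sigma|/(q-|\Sigma|)$ by at least $1+K^{-3}$. This ratio never decreases and stays between $1/q$ and $q$, so there are at most $4K^3\ln q\le K^4$ such steps. Thus $K^{13}-1\le K^{12}+K^4$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The degree assumption implies that $n\ge3$ and $q<n$. Let $K=\lceil100\eps^{-1}\ln n\rceil$. For a subgroup $H$ of $\Gamma$, let $d(H)$ be the largest minimum outdegree of a digraph on at most $n$ vertices that has an $H$-labelling with no zero-sum cycle. Clearly $d(H)\le d(\Gamma)$ and $d(\{0\})=0$.

If $d(H)\ge K^{35}$, take a digraph attaining this value and delete arcs until all outdegrees equal $d(H)$. Proposition~\ref{prop:reduce} then gives a proper subgroup $H'$ of $H$ with
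\[
d(H)\le d(H')+|H|-|H'|+20\,d(\Gamma)/K.
\]
Starting from $\Gamma$, after at most $\log_2q$ such steps we reach a subgroup $H$ with $d(H)<K^{35}$. Adding up the inequalities, we get
\[
d(\Gamma)\le q+K^{35}+\frac{20\log_2q}{K}\,d(\Gamma)\le q+K^{35}+0.3\,\eps\,d(\Gamma).
\]
Consequently,
\[
d(\Gamma)\le(1+\eps)q+2K^{35}<(1+\eps)q+(200\eps^{-1}\ln n)^{35},
\]
which proves the first statement. For the second one, label every arc by $1\in\mathbb Z_q$.
\end{proof}

\section{Other residues}\label{sec:residues}

The absence of zero-sum cycles was not used in Subsections~\ref{ss:hubs} and~\ref{ss:framework}. When there are at least $q$ hubs, detours consisting of a single arc are enough, and we obtain the following.

\begin{prop}\label{prop:all}
Let $n$, $K$, $d$, $D$ and $w$ be as at the beginning of Section~\ref{sec:main}, and let $q\le K^{13}$. Then either every element of $\Gamma$ is the weight of a cycle, or $D$ has a subdigraph $F$ with $\delta^+(F)\ge(1-3/K)d$ on which $w$ is equivalent to a labelling by a proper subgroup of $\Gamma$.
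\end{prop}

\begin{proof}
Starting from $(G,\{0\})$, we construct states $(W,\Sigma)$ of order $i=0,1,\dots$ with $|\Sigma|\ge i+1$, in which every vertex of $Z$ has at least
\[
d-d/K-3K^3i\ge d-2d/K
\]
outneighbors in $W$.

If $\Sigma=\Gamma$, then Observation~\ref{obs:close} gives the first alternative. Otherwise $i\le q-2\le m-2$, and Lemma~\ref{lem:extend} provides $F$ and $w'$ with $\delta^+(F)\ge d-3d/K$. The stabilizer of $\Sigma$ is a proper subgroup. If it contains all the $w'$-labels of $F$, we have the second alternative.

If it does not, use an arc whose label lies outside the stabilizer as the path in Lemma~\ref{lem:extend}(ii). This increases $|\Sigma|$ and deletes a $3K^3$-light set from $W$, so it gives the next state. Since $|\Sigma|\le q$, one of the alternatives eventually occurs.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:residues}]
Again $n\ge3$ and $q<n$. Let
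\[
K=\max\bigl(\lceil100\eps^{-1}\ln n\rceil,\ \lceil q^{1/13}\rceil\bigr).
\]
Then $\delta^+(D)\ge2K^{35}$. This is clear if the first term attains the maximum, and otherwise it follows from $q^3>(K-1)^{39}\ge2K^{35}$.

Delete arcs until all outdegrees equal the minimum one, and apply Proposition~\ref{prop:all}. If the second alternative holds, repeat this with the new subdigraph, labelling and subgroup. It can hold at most $\log_2q$ times, so the minimum outdegree never falls below
\[
\Bigl(1-\frac{3\log_2q}{K}\Bigr)\delta^+(D)\ge\Bigl(1-\frac{\eps}{2}\Bigr)\delta^+(D)\ge K^{35}.
\]
Thus the proposition remains applicable. When its first alternative holds, the cycle weights of the current subdigraph are exactly the elements of the current subgroup.
\end{proof}

\end{document}
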